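\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\oeq}{\simeq}
\newcommand{\noeq}{\not\simeq}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Nex}{N_{\mathrm{ex}}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{First-order Witnesses from Terminating SCAN Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A witness for a formula with second-order quantifiers is an instantiation of these quantifiers that gives an equivalent formula. Achammer, Hetzl and Schmidt extract witnesses from terminating runs of the SCAN algorithm on clause sets. Their witnesses are infinitary or use fixpoints, and are first-order only under conditions on the run. We show that every terminating run yields a first-order witness if the redundancy of resolvents is tested by subsumption or, more generally, by entailment in Kleene's three-valued logic. For structures with at least two elements the witness can be computed in polynomial time. We then consider the weaker requirement on which the infinitary construction rests, namely that all iterated resolvents are entailed. We determine exactly which bounds on the numbers of positive and negative literals guarantee a first-order witness in this case. Horn clause sets always have one, while a set of three clauses has none. If tautological resolvents may simply be discarded, there need not be a witness in any logic.
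\end{abstract}

\section{Introduction}

\emph{Second-order quantifier elimination (SOQE)}~\cite{GO92,GSS08} asks for a first-order equivalent of a formula $\exists\seq X\,\varphi$ with first-order $\varphi$. In the witnessed version of the problem~\cite{AHS25,Wer17} the equivalent has to be an instance of $\varphi$. One looks for first-order predicates $\seq\alpha$ with
\begin{equation}\label{eq.wit}
\exists\seq X\,\varphi\;\equiv\;\varphi[\seq X\leftarrow\seq\alpha] \tag{$\ast$}
\end{equation}
and calls $\seq\alpha$ a \emph{first-order witness}. For example, let $\Nex$ consist of the clauses
\[
(1)\ A\lor X(u)\qquad (2)\ \neg X(u)\lor X(f(u))\qquad (3)\ \neg X(u)\lor B(u).
\]
Then $\exists X\,\Nex$ is equivalent to $A\lor\forall u\,B(u)$, and $\lambda u.\neg A$ is a first-order witness. When $\exists\seq X\,\varphi$ is valid, a witness solves the formula equation $\varphi$. For the Horn clauses arising in verification, such a solution is an inductive invariant.

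Ackermann's Lemma~\cite{Ack35}, which underlies the DLS algorithm~\cite{DLS97}, supplies a witness whenever it applies. The SCAN algorithm~\cite{GO92} does not do so by itself. It resolves a clause $P$ on one of its literals until all further resolvents are redundant, deletes $P$, and repeats this until $\seq X$ has disappeared.

Achammer, Hetzl and Schmidt~\cite{AHS25} showed how to read off a witness from a terminating run. They undo each deletion by a predicate assembled from all iterated resolvents of $P$, so the result is in general an infinite formula. The run on $\Nex$ in Example~\ref{ex.run} gives $\lambda u.\bigwedge_{n}B(f^n(u))$, which has no first-order equivalent. They obtain first-order witnesses when the individual predicates have first-order equivalents. This holds in particular for \emph{one-sided} derivations, where each deleted clause contains its designated predicate with one polarity only, and there the witnesses can be of exponential size. Their later paper~\cite{AHS26} represents the witnesses by fixpoints and obtains first-order witnesses for a larger class of derivations, again subject to conditions on the derivation. Fixpoint solutions for Horn formula equations are given in~\cite{HK21}.

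In this paper we ask whether termination alone guarantees a first-order witness. The answer depends on how the redundancy of resolvents is tested.
\begin{enumerate}
\item If it is tested by subsumption, or by entailment in Kleene's three-valued logic, the answer is yes, with no condition on the clauses or on the derivation (Theorem~\ref{thm.main}). For structures with at least two elements there is a witness of polynomial size (Theorem~\ref{thm.size}).
\item The infinitary construction only needs the remaining clauses to entail all iterated resolvents of $P$. Under this test the answer is yes for three shapes of clauses, which cover all Horn clause sets (Theorem~\ref{thm.closure}). It is no in the smallest remaining case (Theorem~\ref{thm.counter}).
\item If tautological resolvents count as redundant, there may be no witness at all (Proposition~\ref{prop.taut}). This test is admitted in~\cite{AHS25}, so the main theorem there does not hold in the generality in which it is stated.
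\end{enumerate}
We also show that $\Nex$ has no one-sided eliminating derivation, which answers the completeness question for such derivations posed in~\cite{AHS25}.

Our main construction does not approximate the fixpoint, and it does not use $P$ apart from its designated predicate and polarity. It replaces $X$ by the union of the minimal partial models of the remaining clauses. The idea of keeping the atoms that occur in some minimal model is that of Minker's generalized closed world assumption~\cite{Min82}. Changing a model at one atom in order to restore a deleted clause is familiar from blocked clause elimination~\cite{KSSTB17}. The backward pass through the derivation is taken from~\cite{AHS25}.

Section~\ref{sec.prelim} fixes notation and Section~\ref{sec.scan} describes the calculus and the tests. Section~\ref{sec.extract} proves the main result. Section~\ref{sec.closure} treats the weaker test and Section~\ref{sec.limits} gives the counterexamples. Section~\ref{sec.discussion} discusses consequences and open questions. Proofs not given in the main text are in the appendix.

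\section{Preliminaries}\label{sec.prelim}

We work in classical logic with equality $\oeq$. A clause is a finite set of literals and stands for the universal closure of their disjunction. Clause sets are finite, except for the closures $\Res_P(N)$ defined below. We write $\varphi\models\psi$ if $\varphi\to\psi$ is valid for all values of the free predicate variables. The complement of a literal $L$ is $L^\perp$. An \emph{$L$-literal} is a literal with the same predicate and polarity as $L$. Equations between tuples are conjunctions, and disequations between tuples are disjunctions.

Most arguments concern one predicate variable $X$, of arity $k$. We then fix a structure with domain $M$ that also interprets all other predicate variables, and call the elements of $M^k$ \emph{points}.

Consider an assignment that falsifies every literal of a clause $C$ other than its $X$-literals. It determines an \emph{instance} $(\Gamma,S)$ of $C$. Here $\Gamma$ is the set of values of the arguments of the negative $X$-literals, and $S$ is the corresponding set for the positive ones. Both sets are finite.

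Let $Z\subseteq Y\subseteq M^k$. The pair $(Z,Y)$ \emph{violates} $(\Gamma,S)$ if $\Gamma\subseteq Y$ and $S\cap Z=\emptyset$. We write $(Z,Y)\models N$ if it violates no instance of a clause of $N$. This is truth in Kleene's strong three-valued logic~\cite{Kle52}, with $X$ true on $Z$, false outside $Y$ and undefined in between. It is expressed by the first-order formula $N\langle Z,Y\rangle$ obtained from $N$ by writing $Z$ for the positive and $Y$ for the negative occurrences of $X$. We write $Y\models N$ for $(Y,Y)\models N$, which says that $Y$ is a model of $N$ in the usual sense. The definitions give
\begin{equation}\label{eq.mono}
(Z,Y)\models N\ \text{ and }\ Z\subseteq W\subseteq Y\quad\Longrightarrow\quad (W,Y)\models N\ \text{ and }\ W\models N. \tag{M}
\end{equation}

We write $N\models_X R$ if, in every structure, every pair that satisfies $N$ also satisfies the clause $R$. This differs from classical entailment only at instances that contain a complementary pair of $X$-literals. Indeed, suppose that $(Z,Y)\models N$ violates an instance $(\Gamma,S)$ of $R$ with $\Gamma\cap S=\emptyset$. Then $Z\cup\Gamma$ is a model of $N$ by \eqref{eq.mono}, and it falsifies $R$.

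\section{The SCAN Algorithm}\label{sec.scan}

An \emph{$X$-pointed clause} $P=\underline{L(\seq t)}\lor C_P$ is a clause with a designated $X$-literal. Let $C=C'\lor L(\seq{s_1})^\perp\lor\dots\lor L(\seq{s_j})^\perp$ with $j\ge1$ be variable-disjoint from $P$. We call
\[
\seq t\noeq\seq{s_1}\lor\dots\lor\seq t\noeq\seq{s_j}\lor C_P\lor C'
\]
a \emph{factored resolvent} of $P$ with $C$, and a \emph{resolvent} if $j=1$. The least set that contains $N$ and is closed under taking resolvents with $P$ is denoted by $\Res_P(N)$.

Let $\preceq$ be the least preorder on clauses such that
\begin{itemize}
\item $C[v\leftarrow s]\preceq (v\noeq s\lor C)$ for every variable $v$ (\emph{variable elimination}), and
\item $C\preceq C'$ whenever $C\sigma\subseteq C'$ for a substitution $\sigma$ that maps distinct $L^\perp$-literals of $C$ to distinct literals (\emph{injective subsumption}).
\end{itemize}

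\begin{definition}\label{def.tests}
An $X$-pointed clause $P$ is
\begin{itemize}
\item \emph{subsumption purified} in $N$ if for every resolvent $R$ of $P$ with a clause of $N$ there is $C\in N$ with $C\preceq R$,
\item \emph{Kleene purified} in $N$ if $N\models_X R$ for every factored resolvent $R$ of $P$ with a clause of $N$,
\item \emph{closure purified} in $N$ if $N\models\Res_P(N)$,
\item \emph{classically purified} in $N$ if $N\models R$ for every factored resolvent $R$ of $P$ with a clause of $N$.
\end{itemize}
\end{definition}

Closure purification is the property used in the proofs of~\cite{AHS25}, and it is the stated aim of purification in~\cite{AHS26}. The subsumption test is a syntactic way of achieving it, modelled on the forward redundancy criterion of~\cite{AHS26}. Either injectivity or factoring is needed for soundness: the resolvents of $\underline{\neg X(u)}$ with $X(v)\lor X(w)$ are subsumed by the latter clause in the ordinary sense. The Kleene test allows the factored resolvents to be justified by ordinary subsumption, by further resolution steps and by arbitrary reasoning about the symbols other than $X$.

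\begin{definition}
A \emph{derivation} is a sequence $N_0,\dots,N_m$ of clause sets in which each $N_i$ arises from $N_{i-1}$ by one of these steps.
\begin{itemize}
\item \emph{Equivalence step:} $N_i\equiv N_{i-1}$.
\item \emph{Extended purity deletion:} for some $X$ and some polarity $p$, every clause of $N_{i-1}$ containing $X$ has an $X$-literal of polarity $p$, and all these clauses are removed.
\item \emph{Purified clause deletion:} $N_{i-1}=N_i\cup\{P\}$, where $P$ is purified in $N_i$ according to one of the tests above.
\end{itemize}
The derivation is \emph{$\seq X$-eliminating} if no variable of $\seq X$ occurs in $N_m$.
\end{definition}

All inference and redundancy elimination steps of SCAN are equivalence steps. In particular, a tautology in the current clause set may always be removed. Only the test applied to the resolvents of $P$ is at issue.

\begin{example}\label{ex.run}
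Designate $\neg X(u)$ in clause (2) of $\Nex$. Its only resolvent with (1) and (3) becomes $A\lor X(f(u))$ by variable elimination, and this is subsumed by (1). So (2) can be deleted. Next add the consequence $(4)\ A\lor B(u)$, after which (3) is subsumption purified. Extended purity deletion finishes the derivation
\[
\{1,2,3\},\quad\{1,3\},\quad\{1,3,4\},\quad\{1,4\},\quad\{4\}.
\]
\end{example}

Exchanging $X$ and $\neg X$ preserves all four tests. In the lemmas and proofs we therefore assume that the designated literal is negative, $P=\underline{\neg X(\seq t)}\lor C_P$. If an assignment gives $\seq t$ the value $m$ and determines the instance $(\Gamma,S)$ of $C_P$, we call $(m,\Gamma,S)$ a \emph{rule} with \emph{guards} $\Gamma$. Thus $Y\models P$ if and only if every rule with $m\in Y$ and $\Gamma\subseteq Y$ has $S\cap Y\neq\emptyset$.

The next two lemmas give the semantic meaning of the two middle tests. The second is the content of the infinitary construction in~\cite{AHS25}.

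\begin{lemma}[Removal lemma]\label{lem.removal}
$P$ is Kleene purified in $N$ if and only if the following holds in every structure. If $(Z,Y)\models N$ and $(m,\Gamma,S)$ is a rule with $\Gamma\subseteq Y$ and $S\cap Z=\emptyset$, then $(Z\setminus\{m\},Y)\models N$.
\end{lemma}

\begin{lemma}\label{lem.gfp}
Let $P$ be closure purified in $N$ and let $W\models N$. Put $G_0=W$, let $G_{i+1}$ be the set of $m\in G_i$ such that every rule $(m,\Gamma,S)$ with $\Gamma\subseteq W$ has $S\cap G_i\ne\emptyset$, and put $G(W)=\bigcap_iG_i$. Then
\begin{enumerate}
\item[(a)] every rule $(m,\Gamma,S)$ with $m\in G(W)$ and $\Gamma\subseteq W$ has $S\cap G(W)\neq\emptyset$,
\item[(b)] $(G(W),W)\models N$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop.tests}
Each test in Definition~\ref{def.tests} implies the next.
\end{proposition}

\section{Witness Extraction from SCAN Derivations}\label{sec.extract}

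A \emph{repair} of the step from $N_{i-1}$ to $N_i$ is a tuple $\seq\rho$ of first-order predicates, in which $\seq X$ may occur, such that
\[
N_i\models N_{i-1}[\seq X\leftarrow\seq\rho].
\]
If only one component differs from the corresponding variable, we name only that component. An equivalence step is repaired by $\seq X$ itself. Extended purity deletion is repaired by $\lambda\seq u.\top$ or $\lambda\seq u.\bot$, according to the polarity. If $\rho$ repairs a step after $X$ and $\neg X$ have been exchanged, then $\neg\rho[X\leftarrow\neg X]$ repairs the original step. Repairs are composed as in~\cite{AHS25}.

\begin{lemma}\label{lem.compose}
Let $N_0,\dots,N_m$ be an $\seq X$-eliminating derivation whose steps have repairs $\seq{\rho_1},\dots,\seq{\rho_m}$. Let every component of $\seq{\alpha_m}$ be constantly $\bot$, and put $\seq{\alpha_{i-1}}=\seq{\rho_i}[\seq X\leftarrow\seq{\alpha_i}]$. Then $\seq{\alpha_0}$ is a first-order witness for $\exists\seq X\,N_0$.
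\end{lemma}
\begin{proof}
Substituting $\seq{\alpha_i}$ into the definition of a repair gives $N_i[\seq X\leftarrow\seq{\alpha_i}]\models N_{i-1}[\seq X\leftarrow\seq{\alpha_{i-1}}]$. Also $N_{i-1}\models N_i$ for all $i$, and $\seq X$ does not occur in $N_m$. Hence
\[
\exists\seq X\,N_0\;\models\; N_m\;\models\; N_0[\seq X\leftarrow\seq{\alpha_0}]\;\models\;\exists\seq X\,N_0. \qquad\qed
\]
\end{proof}

It remains to repair purified clause deletion. Given a model $Y$ of the remaining clauses $N$, let
\[
\calS=\{Z\subseteq Y\mid (Z,Y)\models N\}.
\]
This family contains $Y$. By \eqref{eq.mono} it is closed under supersets within $Y$, and its members are models of $N$.

\begin{definition}
A point $m$ is \emph{essential} for $N$ and $Y$ if there is $Z\in\calS$ with $Z\setminus\{m\}\notin\calS$. Let $r$ be the largest number of positive $X$-literals in a clause of $N$. We set
\[
\ess_N:=\lambda\seq u.\ \exists\seq{v_1}\dots\exists\seq{v_r}\,\big(N\langle\beta,X\rangle\land\neg N\langle\gamma,X\rangle\big),
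\]
where
\[
\beta:=\lambda\seq w.\,X(\seq w)\land\Big(\seq w\oeq\seq u\lor\bigwedge_{i=1}^r\seq w\noeq\seq{v_i}\Big),\qquad
\gamma:=\lambda\seq w.\,X(\seq w)\land\seq w\noeq\seq u\land\bigwedge_{i=1}^r\seq w\noeq\seq{v_i}.
\]
\end{definition}

The definition of essential points quantifies over sets. Since clauses have bounded length, it suffices to consider sets that omit at most $r$ points of $Y$.

\begin{lemma}\label{lem.ess}
Let $Y\models N$ and let $E\subseteq Y$ be the set of essential points.
\begin{enumerate}
\item[(a)] If $Z\in\calS$, then $Z\cap E\in\calS$. In particular $E\in\calS$.
\item[(b)] $\ess_N$ defines $E$ when $X$ is interpreted by $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $(Z\cap E,Y)$ violates an instance $(\Pi,e)$ of a clause of $N$. Then none of the finitely many points of $e\cap Z$ is essential. Removing them from $Z$ one at a time, we stay in $\calS$. So $Z\setminus e\in\calS$, although $(Z\setminus e,Y)$ violates $(\Pi,e)$.

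(b) The formula holds at $m$ if and only if there is a set $V$, listed by $\seq{v_1},\dots,\seq{v_r}$, with
\[
Y\setminus(V\setminus\{m\})\in\calS\quad\text{and}\quad Y\setminus(V\cup\{m\})\notin\calS.
\]
In that case $m$ is essential. Conversely, let $Z\in\calS$ and $Z\setminus\{m\}\notin\calS$. Then there is an instance $(\Pi,e)$ with $\Pi\subseteq Y$ and $e\cap Z=\{m\}$. Take $V=e$, which has between $1$ and $r$ elements. The first set contains $Z$, so it lies in $\calS$. The second misses $e$, so it does not. \qed
\end{proof}

\begin{lemma}\label{lem.repair}
If $P$ is Kleene purified in $N$, then $\ess_N$ repairs the deletion of $P$ from $N\cup\{P\}$.
\end{lemma}
\begin{proof}
Let $Y\models N$. By Lemma~\ref{lem.ess}, $\ess_N$ defines $E$ and $E\models N$. Suppose that $E$ falsifies $P$. Then there is a rule $(m,\Gamma,S)$ with $m\in E$, $\Gamma\subseteq E\subseteq Y$ and $S\cap E=\emptyset$. Choose $Z\in\calS$ with $Z\setminus\{m\}\notin\calS$. The set $Z\cap E$ lies in $\calS$ and misses $S$. The removal lemma gives $(Z\cap E)\setminus\{m\}\in\calS$. Hence its superset $Z\setminus\{m\}$ lies in $\calS$, a contradiction. \qed
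\end{proof}

Lemmas~\ref{lem.compose} and~\ref{lem.repair} and Proposition~\ref{prop.tests} give our main result.

\begin{theorem}\label{thm.main}
Let $D$ be an $\seq X$-eliminating derivation from $N$ in which purified clause deletion uses the subsumption test or, more generally, the Kleene test. Then $\exists\seq X\,N$ has a first-order witness, and one can be computed from $D$.
\end{theorem}

\begin{example}
We go backwards through Example~\ref{ex.run} in a structure satisfying (4). Extended purity deletion gives $Y=M$. For the clause set $\{1,4\}$ every point is essential if $A$ is false, and none is if $A$ is true. The repair for $\{1,3\}$ leaves this set unchanged. So the witness agrees with $\lambda u.\neg A$ in all models of $\exists X\,\Nex$.
\end{example}

Unfolding the repairs as in Lemma~\ref{lem.compose} can take exponential space. A standard device for eliminating definitions~\cite{FR79,Avi03} avoids this.

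\begin{theorem}\label{thm.size}
From a derivation as in Theorem~\ref{thm.main} one can compute, in time polynomial in the total size of its clause sets, first-order predicates that satisfy \eqref{eq.wit} in every structure with at least two elements.
\end{theorem}

\section{First-order Witnesses under Closure Purification}\label{sec.closure}

Under the closure test some iterated resolvents may be entailed only because they are tautologies, and $\ess_N$ need not be a repair. The set $G(Y)$ of Lemma~\ref{lem.gfp} still satisfies $N$ and $P$, but it need not be definable. In three cases we can find a definable substitute.

\begin{theorem}\label{thm.closure}
Let $P$, with designated literal $L$, be closure purified in $N$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $P$ contains no $L^\perp$-literal.
\item[(ii)] $P$ contains no $L$-literal other than $L$.
\item[(iii)] Every clause of $N\cup\{P\}$ contains at most one $L^\perp$-literal.
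\end{enumerate}
Then the deletion of $P$ has a repair. Theorems~\ref{thm.main} and~\ref{thm.size} remain true if such deletions are also allowed, provided that the derivation records which deletions are of this kind.
\end{theorem}

Case (i) is the one-sided case of~\cite{AHS25}. In case (ii) we add to the essential points all small sets that support themselves. In case (iii) we start from the points within bounded distance of the head of an applicable clause, and repeatedly remove the points at which $P$ fails. We show that this process stops after boundedly many rounds.

Suppose that every clause has at most one positive $X$-literal. Then (ii) applies if $L$ is positive and (iii) applies if $L$ is negative. This proves:

\begin{corollary}\label{cor.horn}
Let $D$ be an $\seq X$-eliminating derivation from $N$ that uses the closure test and in which every clause has at most one positive $\seq X$-literal. Then $\exists\seq X\,N$ has a first-order witness.
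\end{corollary}

\section{Derivations without First-order Witnesses}\label{sec.limits}

The smallest case left open by Theorem~\ref{thm.closure} has two $L$-literals and one $L^\perp$-literal in $P$, and two $L^\perp$-literals in some other clause. Already this case fails. So no other bounds on these three numbers guarantee a repair, and the Kleene test in Theorem~\ref{thm.main} cannot be weakened to the closure test.

\begin{theorem}\label{thm.counter}
The clause set $N$ consisting of
\begin{align*}
&(a)\quad X(u,v)\lor X(v,u)\\
&(b)\quad \underline{\neg X(u,v)}\lor\neg X(v,u)\lor X(f(u),f(v))\\
&(c)\quad \underline{\neg X(u,v)}\lor B(u,v)
\end{align*}
has an $X$-eliminating derivation that uses the closure test, but $\exists X\,N$ has no first-order witness.
\end{theorem}
\begin{proof}
Write $p_i$ for $X(f^i(u),f^i(v))$ and $q_i$ for $X(f^i(v),f^i(u))$. After variable elimination, the iterated resolvents of (b) with (a) are the clauses
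\[
p_i\lor q_j\lor\bigvee_{l<i}\neg q_l\lor\bigvee_{l<j}\neg p_l .
\]
Such a clause is subsumed by (a) if $i=j$, and is a tautology otherwise. There are no resolvents with (c). So (b) is closure purified and can be deleted. After adding $B(u,v)\lor X(v,u)$ and $B(u,v)\lor B(v,u)$, clause (c) is subsumption purified. Delete it and apply extended purity deletion. By Lemma~\ref{lem.gfp} and \eqref{eq.mono} these deletions preserve the existence of a model, so
\[
\exists X\,N\;\equiv\;\forall u\forall v\,(B(u,v)\lor B(v,u)).
\]

Take the domain $\mathbb N\times\{0,1\}$ and write $a_n=(n,0)$ and $b_n=(n,1)$. Let $f(n,i)=(\max(n-1,0),i)$, and let $B$ hold for all pairs except $(a_0,b_0)$. This structure satisfies $\exists X\,N$, so a first-order witness $\alpha$ would define a model of $N$ in it. By (a), at least one of $\alpha(a_n,b_n)$ and $\alpha(b_n,a_n)$ holds. If both hold for some $n>0$, then by (b) both hold for $n-1$. By (c) they do not both hold for $n=0$. Hence exactly one of them holds for each $n$.

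This statement transfers to the structure defined in the same way over a proper elementary extension of the standard model of arithmetic. In that structure, the map that exchanges $a_n$ and $b_n$ for all nonstandard $n$ and fixes everything else is an automorphism. So $\alpha(a_n,b_n)$ and $\alpha(b_n,a_n)$ have the same truth value for nonstandard $n$, a contradiction. \qed
\end{proof}

For the classical test even the infinitary construction fails, and so does Corollary~\ref{cor.horn}. In both examples below, every factored resolvent that has to be tested is valid.

\begin{proposition}\label{prop.taut}
There are clause sets $N$ and $N'$, each with a derivation that uses the classical test and ends in the empty set, such that $\exists X\,N$ and $\exists X\,N'$ are valid and
\begin{enumerate}
\item[(a)] $\exists X\,N$ has no witness in any logic whose formulas are invariant under isomorphisms,
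\item[(b)] every clause of $N'$ has at most one positive $X$-literal, and $\exists X\,N'$ has no first-order witness, even on finite structures with a linear order that the witness may use.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $N$ consist of
\[
u\oeq v\lor X(u,v)\lor X(v,u),\qquad u\oeq v\lor\underline{\neg X(u,v)}\lor\neg X(v,u).
\]
After variable elimination, each resolvent contains a complementary pair of $X$-literals. In the factored resolvent on both literals, falsifying the constraints makes $u\oeq v$ true. So the second clause can be deleted, and extended purity deletion removes the first. Every linear order of the domain is a model of $N$. But on a two-element set without further structure, no model of $N$ is invariant under exchanging the two elements.

(b) Let $N'$ consist of
\[
\begin{array}{l@{\qquad}l}
\neg A(u)\lor X(u), & \neg B(u)\lor\neg X(f(u))\lor X(u),\\[2pt]
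\underline{\neg X(u)}\lor A(u)\lor B(u), & \underline{\neg X(u)}\lor A(u)\lor X(f(u)).
\end{array}
\]
These clauses say $X(u)\leftrightarrow A(u)\lor(B(u)\land X(f(u)))$. The right-hand side is monotone in $X$, so there is always a solution. Delete the fourth clause and then the third. Each of their resolvents is a tautology after variable elimination. Extended purity deletion removes the rest.

On $\{0,\dots,n\}$ put $f(i)=\max(i-2,0)$, $A=\{0\}$ and $B=\{i\mid i\ge2\}$. All three are definable from the natural order, and the only solution is the set of even numbers. A first-order witness would therefore give a first-order sentence that holds in a finite linear order exactly if its size is odd. No such sentence exists~\cite[Ch.~3]{Lib04}. \qed
\end{proof}

On the first example the construction of~\cite{AHS25} returns $\lambda u\lambda v.\,u\oeq v$, which falsifies the first clause. The later paper~\cite{AHS26} already uses a separate notion of redundancy during purification. Proposition~\ref{prop.taut} shows that every method of extracting witnesses needs some restriction of this kind.

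\section{Discussion and Future Work}\label{sec.discussion}

\subsubsection{One-sided derivations.}
It is asked in~\cite{AHS25} whether every clause set with an eliminating derivation has a one-sided one. A positive answer would have been another route to first-order witnesses. Example~\ref{ex.run} and the following proposition show that the answer is negative.

\begin{proposition}\label{prop.onesided}
In the calculus of~\cite{AHS25} there is no one-sided $X$-eliminating derivation from $\Nex$, whichever of the notions of redundancy admitted there is used.
\end{proposition}

\subsubsection{One-element structures.}
The exception in Theorem~\ref{thm.size} cannot be removed unless polynomial-size Boolean circuits have polynomial-size formulas. Given a circuit of NAND gates, describe a gate $X$ with inputs $p,q$ by the clauses $X\lor p$, $X\lor q$ and $\underline{\neg X}\lor\neg p\lor\neg q$. Going backwards from the output, each gate is removed by one deletion under the Kleene test and one extended purity deletion. The only solution assigns to each gate its value. On one-element structures, a first-order witness is a Boolean formula for this value.

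\subsubsection{Background theories.}
The proofs that our predicates are repairs work in one structure at a time. Suppose that equivalence steps and tests are read modulo a class of structures that does not constrain $\seq X$, for example the standard model of arithmetic. Then the same predicates are witnesses over that class.

\subsubsection{Open questions.}
We treat clause sets only. If they arise by Skolemization, the witnesses may contain Skolem symbols, and~\cite{AHS25} shows that this can be unavoidable. Our results are sharp for the tests and literal counts considered, but they do not characterize the individual clause sets that have first-order witnesses. We also do not know whether the number of quantifier alternations in a witness has to grow with the length of the derivation. The constructions have not been implemented.

\section{Conclusion}

If SCAN tests resolvents by subsumption or by three-valued entailment, termination alone guarantees a first-order witness. If it only ensures that the resolution closure is entailed, the guarantee survives for Horn clause sets and for the other shapes in Theorem~\ref{thm.closure}, but not in general. If it may discard tautological resolvents, it can eliminate quantifiers that have no witness.

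\appendix

\section{The Purification Tests}

\subsubsection{Proof of Lemma~\ref{lem.removal}.}
Let $P$ be Kleene purified, and let $(Z,Y)$ and $(m,\Gamma,S)$ be as in the statement. Suppose that $(Z\setminus\{m\},Y)$ violates an instance $(\Pi,e)$ of some $C\in N$. Since $(Z,Y)$ does not violate it, $m\in e$. Form the factored resolvent on all positive $X$-literals of $C$ whose arguments have the value $m$. Together, the assignments for the rule and for the instance falsify its constraints and determine the instance $(\Pi\cup\Gamma,(e\setminus\{m\})\cup S)$. This is violated by $(Z,Y)$, a contradiction.

Conversely, every instance of a factored resolvent has the form $(\Pi\cup\Gamma,e'\cup S)$, where $(m,\Gamma,S)$ is a rule and $(\Pi,e'\cup\{m\})$ is an instance of a clause of $N$. Suppose that $(Z,Y)\models N$ violates it. Then $\Gamma\subseteq Y$ and $S\cap Z=\emptyset$, while $(Z\setminus\{m\},Y)$ violates $(\Pi,e'\cup\{m\})$. This contradicts the condition in the lemma. \qed

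\subsubsection{Proof of Lemma~\ref{lem.gfp}.}
(a) The finite set $S$ meets every member of the decreasing sequence $(G_i)$, so it meets the intersection.

(b) Otherwise, since instances are finite, $(G_i,W)$ violates an instance of a clause of $N$ for some $i$. Suppose that $(G_{j+1},W)$ violates an instance of a clause of $\Res_P(N)$. Consider a positive $X$-literal of that clause whose value $m$ lies in $G_j$. As $m\notin G_{j+1}$, there is a rule $(m,\Gamma,S)$ with $\Gamma\subseteq W$ and $S\cap G_j=\emptyset$. Resolve the literal with a fresh copy of $P$ and extend the assignment according to this rule. The new constraints are false, the new instance is still violated by $(G_{j+1},W)$, and fewer positive $X$-literals have their value in $G_j$. Repeating this, we reach an instance violated by $(G_j,W)$. By downward induction on $j$, the set $W=G_0$ falsifies a clause of $\Res_P(N)$. This contradicts $W\models N$ and $N\models\Res_P(N)$. \qed

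\subsubsection{Proof of Proposition~\ref{prop.tests}.}
\emph{Subsumption implies Kleene.} We verify the condition of Lemma~\ref{lem.removal}. We may assume $m\in Z$, so that $m\notin S$. Call a clause together with an assignment \emph{bad} if it determines an instance violated by $(Z\setminus\{m\},Y)$. Its \emph{weight} is the number of positive $X$-literals with value $m$.

If $C'$ has a bad assignment and $C\preceq C'$, then $C$ has a bad assignment of no larger weight. For variable elimination keep the assignment, under which $v$ and $s$ have the same value. For subsumption compose it with $\sigma$ and use injectivity.

Suppose that some clause of $N$ has a bad assignment, and choose one of least weight. The weight is positive because $(Z,Y)\models N$. Resolve one literal of value $m$ with $P$ and extend the assignment according to the rule. This gives a bad assignment of smaller weight for the resolvent, hence for a clause of $N$, a contradiction.

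\emph{Kleene implies closure.} We show $N\models_X R$ for all $R\in\Res_P(N)$ by induction. Let $R$ be a resolvent of $P$ with $R_0$, and suppose that $(Z,Y)\models N$ violates an instance of $R$. The assignment gives a rule $(m,\Gamma,S)$ with $\Gamma\subseteq Y$ and $S\cap Z=\emptyset$. It also gives an instance of $R_0$ violated by $(Z\setminus\{m\},Y)$. This pair satisfies $N$ by Lemma~\ref{lem.removal}, contrary to the induction hypothesis. Taking $Z=Y$ yields $N\models R$.

\emph{Closure implies classical.} Suppose that $W\models N$ violates an instance $(\Pi\cup\Gamma,e'\cup S)$ of a factored resolvent, written as in the proof of Lemma~\ref{lem.removal}. By Lemma~\ref{lem.gfp}(b), $G(W)$ meets $e'\cup\{m\}$, so $m\in G(W)$. By Lemma~\ref{lem.gfp}(a), $S$ meets $G(W)\subseteq W$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm.closure}}\label{app.closure}

Let $Y\models N$, and let $n$ be the largest number of negative $X$-literals in a clause of $N$. In each case we define a model of $N\cup\{P\}$ from $Y$, by first-order formulas that do not depend on the structure. Quantification over instances and rules is expressed by quantifying over the variables of the clauses. The last assertion of the theorem then follows from Lemma~\ref{lem.compose} and Appendix~\ref{app.size}.

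\subsubsection{Case (i).}
Every rule has $S=\emptyset$. So $G(Y)=G_1$ is the set of $m\in Y$ for which there is no rule $(m,\Gamma,\emptyset)$ with $\Gamma\subseteq Y$. This set is definable, and it satisfies $N\cup\{P\}$ by Lemma~\ref{lem.gfp} and \eqref{eq.mono}.

\subsubsection{Case (ii).}
Here no rule has guards. Obtain $N^\circ$ from $N$ by adding to each clause the disjunct $\seq s\oeq\seq{s'}$ for every pair of literals $X(\seq s)$, $\neg X(\seq{s'})$ in it. These disjuncts need not be literals, but they do not contain $X$, which is all that Lemma~\ref{lem.ess} needs. The instances of $N^\circ$ are the instances $(\Pi,e)$ of $N$ with $\Pi\cap e=\emptyset$. In particular $N^\circ\equiv N$.

Let $\calS$ and $E$ be formed for $N^\circ$ and $Y$. Call $Q\subseteq Y$ \emph{self-supporting} if every rule $(q,\emptyset,S)$ with $q\in Q$ has $S\cap(E\cup Q)\ne\emptyset$. Let $Z$ be the union of $E$ and all self-supporting sets with at most $n$ elements. The bound on the size makes $Z$ first-order definable. Since $E\subseteq Z\subseteq Y$ and $E\in\calS$, we have $Z\models N$.

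Let $(m,\emptyset,S)$ be a rule with $m\in Z$. We show that $S$ meets $Z$. This is clear if $m$ lies in one of the self-supporting sets, so let $m\in E$. Choose $U\in\calS$ with $U\setminus\{m\}\notin\calS$. By Lemma~\ref{lem.ess}(a) we may replace $U$ by $U\cap E$, and so assume $U\subseteq E$. There is an instance $(\Pi,e)$ of $N^\circ$ with $\Pi\subseteq Y$ and $e\cap U=\{m\}$.

The set $W=U\cup\Pi$ is a model of $N$ by \eqref{eq.mono}, and $e\cap W=\{m\}$ because $\Pi\cap e=\emptyset$. Lemma~\ref{lem.gfp}(b) therefore gives $m\in G(W)$. Put $Q=G(W)\cap\Pi$. Then $|Q|\le n$ and $G(W)\subseteq E\cup Q$. By Lemma~\ref{lem.gfp}(a), $Q$ is self-supporting and $S$ meets $G(W)\subseteq E\cup Q\subseteq Z$.

\subsubsection{Case (iii).}
By case (i) we may assume that $P$ has exactly one positive $X$-literal. Let $g$ be the number of negative $X$-literals in $C_P$. Write $m\to s$ for a rule $(m,\Gamma,\{s\})$ with $\Gamma\subseteq Y$. A \emph{path} is a sequence of consecutive such rules, and its guards are the guards of these rules.

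Let $T$ be the set of points $c$ for which $N$ has an instance $(\Pi,\{c\})$ with $\Pi\subseteq Y$. Then $T\subseteq Y$ and $(T,Y)\models N$, so every set between $T$ and $Y$ is a model of $N$. We claim:
\begin{itemize}
\item[$(\dagger)$] If $(\Pi,\{c\})$ is such an instance and a path with set of guards $\Delta$ leads from $c$ to $s$, then $s\in T\cup\Pi\cup\Delta$.
\end{itemize}
Indeed, $W=T\cup\Pi\cup\Delta$ is a model of $N$. By Lemma~\ref{lem.gfp}, $G(W)$ contains $c$ and then every further point of the path.

Let $Z_0$ be the set of endpoints of paths of length at most $n$ that start in $T$. By $(\dagger)$ we have $T\subseteq Z_0\subseteq Y$. Obtain $Z_{i+1}$ from $Z_i$ by removing every $m$ that has a rule $(m,\Gamma,\{s\})$ with $\Gamma\subseteq Z_i$ and $s\notin Z_i$. Each $Z_i$ is first-order definable. Say that a point has \emph{rank} $0$ if it is not in $Z_0$, and rank $j\geq1$ if it is in $Z_{j-1}\setminus Z_j$.

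A point $m$ of rank $j\ge1$ has a rule $m\to s$ with guards in $Z_{j-1}$ and $s\notin Z_{j-1}$. The rank of $s$ is exactly $j-1$, since otherwise $m$ would have been removed earlier. Iterating, we get a path
\[
m=m_j\to m_{j-1}\to\dots\to m_0
\]
in which $m_i$ has rank $i$. The guards of the part leading from $m_j$ to $m_i$ lie in $Z_i$, and $m_i\notin Z_i$. So $m_i$ is not one of these guards.

\emph{No point of $T$ is ever removed.} Otherwise choose $m\in T$ of least rank $j\ge1$, with an instance $(\Pi,\{m\})$ as in the definition of $T$. The points $m_0,\dots,m_{j-1}$ are distinct and lie outside $T$. By $(\dagger)$ they all lie in $\Pi$, so $j\le n$. But then $m_0\in Z_0$, although it has rank $0$.

\emph{No rank exceeds $K=n(g+1)$.} Let $m$ have rank $j\ge1$. Since $m\in Z_0$, a path of length at most $n$ leads to $m$ from some $c\in T$, with an instance $(\Pi,\{c\})$ as above. Its set $\Delta$ of guards has at most $ng$ elements. Continue it by the path to $m_i$, where $i<j$. The point $m_i$ is neither in $T$ nor a guard of the continuation, so $(\dagger)$ gives $m_i\in\Pi\cup\Delta$. Hence $j\le n+ng$.

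Thus $Z_{K+1}=Z_K$, which says $Z_K\models P$. Also $T\subseteq Z_K\subseteq Y$, so $Z_K\models N$. \qed

\section{Size of Witnesses}\label{app.size}

We prove Theorem~\ref{thm.size}, including the deletions of Theorem~\ref{thm.closure}. Each repair is given by polynomially many explicit definitions of polynomial size. In case (iii) of Appendix~\ref{app.closure} we use one definition for $T$, one for each path length and one for each $Z_i$. So the witness is described by a list of definitions $Y_j:=\lambda\seq u.\varphi_j$, for $1\le j\le p$, of polynomial total size. Each $\varphi_j$ mentions only earlier defined predicates and uses only $\neg,\land,\lor,\exists,\forall$. By adding dummy arguments we may assume that all $Y_j$ have the same arity. We eliminate the definitions by the method of~\cite{FR79,Avi03}.

Let $e_0,e_1$ be variables with distinct values. Let $[j]$ be the $p$-tuple with $e_1$ in position $j$ and $e_0$ elsewhere. We construct formulas $\Theta_j(\seq y,\seq u,b)$ without defined predicates such that, for all $l\le j$,
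\[
\Theta_j([l],\seq u,b)\quad\text{holds if and only if}\quad b\oeq e_1\leftrightarrow Y_l(\seq u).
\]
Put $\Theta_0=\top$. For $j\ge1$ let $\mathsf Q\seq x\,\psi$ be a prenex form of
\[
(b\oeq e_1\land\varphi_j)\lor(b\noeq e_1\land\neg\varphi_j).
\]
Let $Y_{l_1}(\seq{t_1}),\dots,Y_{l_h}(\seq{t_h})$ be the atoms of $\psi$ with defined predicates. Obtain $\psi'$ by replacing the $i$-th of them by $b_i\oeq e_1$, with $b_i$ fresh. Put
\begin{align*}
\delta&:=\big(\seq y\noeq[j]\land\seq z\oeq(\seq y,\seq u,b)\big)\lor\bigvee_{i=1}^h\seq z\oeq([l_i],\seq{t_i},b_i),\\
\Theta_j&:=\mathsf Q\seq x\,\exists b_1\dots\exists b_h\,\Big(\big(\seq y\oeq[j]\to\psi'\big)\land\forall\seq z\,\big(\delta\to\Theta_{j-1}(\seq z)\big)\Big).
\end{align*}
The second conjunct forces each $b_i$ to encode the truth value of its atom, and such $b_i$ exist. For $\seq y=[j]$ the formula is therefore equivalent to $\mathsf Q\seq x\,\psi$. For $\seq y=[l]$ with $l<j$ it is equivalent to $\Theta_{j-1}([l],\seq u,b)$.

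Since $\Theta_{j-1}$ occurs only once in $\Theta_j$, each round adds only polynomially many symbols. In every structure with at least two elements, $Y_l$ is defined by
\[
\lambda\seq u.\,\exists e_0\exists e_1\,\big(e_0\noeq e_1\land\Theta_p([l],\seq u,e_1)\big). \qquad\qed
\]

\section{One-sided Derivations}

We prove Proposition~\ref{prop.onesided}. The calculus of~\cite{AHS25} adds clauses by constraint resolution and factoring on $X$-literals, and by constraint elimination, which removes disequations and applies their most general unifier. It removes clauses by equivalence-preserving redundancy elimination, by extended purity deletion, and by deleting a pointed clause all of whose resolvents are redundant in the remaining set. A redundant clause is always entailed by that set.

By induction, every clause derived from $\Nex$ consists of disequations together with one of
\[
(+)\ A\lor X(t),\qquad(\pm)\ \neg X(s)\lor X(t),\qquad(-)\ \neg X(s)\lor B(t),\qquad(0)\ A\lor B(t).
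\]
In a one-sided derivation, purified clause deletion is applied only to the types $(+)$ and $(-)$. We show that every clause set of such a derivation has these properties:
\begin{itemize}
\item its clauses of type $(\pm)$ entail clause (2), so there is at least one of them;
\item it contains a clause of type $(+)$ and a clause of type $(-)$.
\end{itemize}
Both hold at the start and survive the addition of clauses. The second makes extended purity deletion inapplicable.

Deleting a one-sided clause does not affect the first property. Redundancy elimination preserves it too: if $A$ is true and $B$ holds everywhere, the clause set is equivalent to its clauses of type $(\pm)$, which mention neither $A$ nor $B$.

For the second property consider one-element structures. There all disequations are false and all clauses of type $(\pm)$ are true. If $A$ and $X$ are false and $B$ is true, exactly the clauses of type $(+)$ fail. So a clause of type $(+)$ is not entailed by clauses of the other types. Hence the last clause of type $(+)$ cannot be removed as redundant. Nor can it be deleted as purified, since its resolvent with a clause of type $(\pm)$ again has type $(+)$. The same argument applies to type $(-)$, with $A$ and $X$ true and $B$ false. Thus $X$ is never eliminated. \qed

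\end{document}
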